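\documentclass[10pt,oneside]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\numberwithin{lemma}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Aone}{\mathcal{A}_1^0}
\newcommand{\Atwo}{\mathcal{A}_2^0}
\newcommand{\Bz}{\mathcal{B}^0}
\newcommand{\Kz}{\mathcal{K}^0}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Neg}{neg}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Instability of Nonmonotone Equilibria: A Short Proof]{A Short Proof of the Instability Criterion for Nonmonotone Equilibria of the Vlasov-Maxwell System}
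\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Ben-Artzi's criterion for the spectral instability of periodic equilibria of the $1\frac12$-dimensional relativistic Vlasov-Maxwell system, with no symmetry or monotonicity assumption. The high modes of the electric potential are eliminated exactly, and the growing mode then comes from the intermediate value theorem, applied to one eigenvalue of a semibounded operator. No approximate problems are needed. The same argument gives a criterion with the opposite inequality. It corrects a companion statement of Ben-Artzi, and an example shows that the correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The relativistic Vlasov-Maxwell system}
The relativistic Vlasov-Maxwell (RVM) system models a plasma whose ions and electrons interact only through the electromagnetic field that they generate. We ask when a steady state of this system has an exponentially growing linear perturbation.

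For steady states that decrease with the particle energy, Lin and Strauss \cite{LS1,LS2} gave a sharp answer, building on a continuation argument of Lin \cite{Lin1}. They express the perturbed distribution through the potentials, so that Maxwell's equations become a selfadjoint problem $\M^\la u=0$ depending on the growth rate $\la$. Ben-Artzi used this approach to obtain sufficient conditions for instability without monotonicity, first for purely magnetic equilibria \cite{BA1} and then for general periodic ones \cite{BA2}. Our purpose is to simplify the proof of the main theorem of \cite{BA2}.

There are two obstacles: $\M^\la$ has infinitely many eigenvalues of each sign, and at $\la=0$ its bounded part is only strongly continuous. In \cite{BA2}, and in the survey \cite{BA3}, they are overcome by developing a truncation from \cite{LS2}. One solves a sequence of finite-dimensional problems, controls their spectra jointly in $\la$ and in the dimension, and passes to the limit. The extension to unbounded domains by Ben-Artzi and Holding \cite{BH1,BH2} also rests on finite-dimensional approximation. The Hamiltonian approach of Lin \cite{Lin2}, taken further by Holmer and Zhang \cite{HZ}, avoids truncation but assumes monotonicity.

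Here the equation $\M^\la u=0$ is replaced by an equivalent one whose operator is bounded below. In the monotone case Lin and Strauss \cite{LS1} solve Gauss's law for the electric potential. Without monotonicity this may be impossible for some $\la$, but one can always solve for all except a fixed finite number of modes, and that is enough. The device is the linear case of the saddle point reduction of Amann and Zehnder \cite{Am,AZ}. What we add is its use in this problem, with a splitting for which the negative eigenvalues can be counted exactly at both ends of the range of $\la$.

\subsection{The $1\frac12$ Dimensional Case}
Let $x\in\R$, $v=(v_1,v_2)\in\R^2$, $\langle v\rangle=\sqrt{1+|v|^2}$ and $\hat v=v/\langle v\rangle$. In normalized units, the distributions $f^\pm$ and the fields $E=(E_1,E_2)$ and $B$ obey
\begin{gather*}
\p_tf^\pm+\hat v_1\p_xf^\pm\pm(E_1+\hat v_2B)\p_{v_1}f^\pm\pm(E_2-\hat v_1B)\p_{v_2}f^\pm=0,\\
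\p_tE_1=-j_1,\qquad \p_tE_2+\p_xB=-j_2,\qquad \p_tB=-\p_xE_2,\qquad \p_xE_1=n_0+\rho,
\end{gather*}
where $n_0$ is a constant and
\begin{equation}\label{moments}
\rho=\int(f^+-f^-)\,dv,\qquad j_i=\int\hat v_i(f^+-f^-)\,dv.
\end{equation}
A \emph{periodic equilibrium} is a steady solution of period $P$ in $x$ of the form
\[
f^{0,\pm}=\mu^\pm(e^\pm,p^\pm),\qquad e^\pm=\langle v\rangle\pm\phi^0(x),\qquad p^\pm=v_2\pm\psi^0(x),
\]
with fields $E_1^0=-\p_x\phi^0$, $E_2^0=0$, $B^0=\p_x\psi^0$. Here $0\le\mu^\pm\in C^1$, the potentials are $C^2$, and $\phi^0$ is periodic. The partial derivatives $\mu_e^\pm,\mu_p^\pm$ are always evaluated at $(e^\pm,p^\pm)$, so they are even in $v_1$. They may have either sign. As in \cite{BA2}, we assume that for some $c>0$ and $\alpha>2$
\begin{equation}\label{weight}
|\mu_e^\pm|+|\mu_p^\pm|\le w^\pm:=c(1+|e^\pm|)^{-\alpha}.
\end{equation}
The equilibrium transport operators are
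\[
D^\pm=\hat v_1\p_x\pm(E_1^0+\hat v_2B^0)\p_{v_1}\mp\hat v_1B^0\p_{v_2}.
\]
For perturbations $e^{\la t}(f^\pm,E,B)$, with a prime denoting $\p_x$, the linearized system reads
\begin{gather}
(\la+D^\pm)f^\pm=\mp\mu_e^\pm\hat v_1E_1\pm\mu_p^\pm\hat v_1B\mp(\mu_e^\pm\hat v_2+\mu_p^\pm)E_2,\label{vlasov}\\
\la E_1=-j_1,\qquad \la E_2+B'=-j_2,\qquad \la B=-E_2',\qquad E_1'=\rho.\label{maxwell}
\end{gather}

\subsection{Main Results}
Let $L^2_P$ and $H^k_P$ be the Lebesgue and Sobolev spaces of $P$-periodic functions of $x$, and $L^2_{P,0}$, $H^k_{P,0}$ their subspaces of mean zero. Let $L^2_\pm$ be the $L^2$ space of the measure $w^\pm dv\,dx$ on $(\R/P\mathbb Z)\times\R^2$, and let $\Proj^\pm$ be its orthogonal projection onto $\ker D^\pm$. Put
\begin{align*}
\Aone h&=-h''-\sum_\pm\int\mu_e^\pm\,(h-\Proj^\pm h)\,dv,\\
\Atwo h&=-h''-\sum_\pm\int\hat v_2\big(\mu_p^\pm h+\mu_e^\pm\Proj^\pm(\hat v_2h)\big)\,dv,\\
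\Bz h&=\sum_\pm\int\big(\mu_p^\pm h+\mu_e^\pm\Proj^\pm(\hat v_2h)\big)\,dv,\\
l^0&=\frac1P\sum_\pm\int_0^P\!\!\int\hat v_1\mu_e^\pm\Proj^\pm(\hat v_1)\,dv\,dx.
\end{align*}
The operators act in $L^2_P$, the first two with domain $H^2_P$. We shall see that $\Aone$ and $\Bz$ take values in $L^2_{P,0}$. If $\ker\Aone$ consists of the constants, we may therefore invert $\Aone$ on $L^2_{P,0}$ and define
\[
\Kz=\Atwo+(\Bz)^*(\Aone)^{-1}\Bz .
\]
We write $\Neg(T)$ for the number of negative eigenvalues of $T$, with multiplicity, and $z(T)=\dim\ker T$. A real number is regarded as an operator on $\R$.

\begin{defi}[Spectral instability]
The equilibrium is \emph{spectrally unstable} if \eqref{vlasov}--\eqref{maxwell} has a nonzero $P$-periodic solution, in the sense of distributions, for some $\la>0$.
\end{defi}

\begin{thm}[{Ben-Artzi \cite[Theorem 1]{BA2}}]\label{thm1}
Consider a periodic equilibrium for which \eqref{weight} holds, $\ker\Aone$ is the space of constants, and $l^0\ne0$. It is spectrally unstable whenever
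\[
\Neg(\Kz)>\Neg(\Aone)+\Neg(-l^0).
\]
\end{thm}

\begin{thm}\label{thm2}
Under the same three hypotheses, the equilibrium is also spectrally unstable whenever
\[
\Neg(\Kz)+z(\Kz)<\Neg(\Aone)+\Neg(-l^0).
\]
In particular, if $z(\Kz)=0$, then $\Neg(\Kz)\ne\Neg(\Aone)+\Neg(-l^0)$ implies spectral instability.
\end{thm}

The last assertion appears as Theorem 2 in the arXiv version of \cite{BA2}, with $z(\Atwo)=0$ in place of $z(\Kz)=0$. The two conditions agree when $\Bz=0$, as in \cite{BA1}. The proof in \cite{BA2} uses the invertibility of $\M^0$, which amounts to $z(\Kz)=0$, and we show that $z(\Atwo)=0$ does not suffice to produce a purely growing mode of period $P$.

The plan is the following. In \S\ref{sec:fa} we prove an abstract crossing result. In \S\ref{sec:ref} we construct $\M^\la$ and check that its kernel yields growing modes. In \S\ref{sec:ends} we examine $\la=0$ and large $\la$, and deduce both theorems. The example is in \S\ref{sec:ex} and plays no part in these proofs. We quote only textbook facts, chiefly Stone's theorem, the spectral theorem and the min-max principle.

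\section{Functional Analysis Setup}\label{sec:fa}
Call a selfadjoint operator $T$ on an infinite-dimensional real Hilbert space \emph{admissible} if it is bounded below and has compact resolvent. Bounded symmetric perturbations preserve this property. Let $\sigma_1(T)\le\sigma_2(T)\le\cdots$ be the eigenvalues. By the min-max principle, $\Neg(T)$ is the largest dimension of a subspace of $\dom T$ on which $\ip{Tu}{u}$ is negative definite, and $\Neg(T)+z(T)$ is the largest dimension of one on which it is nonpositive.

By a \emph{family} we mean bounded operators depending strongly continuously on $\la\in[0,\La]$. A family is uniformly bounded, so a product of families is a family.

\begin{lemma}\label{lem:cont}
Let $T^\la=T+W^\la$, with $T$ admissible and $W^\la$ a symmetric family.
\begin{enumerate}
\item If $T^\la\ge1$ for all $\la$, then $(T^\la)^{-1}$ is continuous in the operator norm.
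\item In any case, each $\sigma_k(T^\la)$ is continuous on $[0,\La]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, the resolvent identity gives
\[
\|(T^\la)^{-1}-(T^\nu)^{-1}\|\le\|(W^\nu-W^\la)(T^\nu)^{-1}\|.
\]
This tends to $0$ as $\la\to\nu$, because $(T^\nu)^{-1}$ is compact and bounded strong convergence is uniform on compact sets. By min-max, the $k$th largest eigenvalue $1/\sigma_k(T^\la)$ of the inverse is then continuous. The general case of (2) follows by adding a constant to $T$.
\end{proof}

\begin{prop}[Crossing]\label{prop:cross}
Let $A_1,A_2$ be admissible on $\mathcal H_1,\mathcal H_2$, with $z(A_1)=0$. Let $V^\la$ be a symmetric family on $\mathcal H_1\oplus\mathcal H_2$ with $V^0$ off-diagonal, and write
\[
M^\la=\begin{pmatrix}-A_1&0\\0&A_2\end{pmatrix}+V^\la,\qquad
V^0=\begin{pmatrix}0&L\\L^*&0\end{pmatrix},\qquad K=A_2+L^*A_1^{-1}L.
\]
Assume that $\ip{M^\La u}{u}$ is negative definite on $\dom A_1$ and positive definite on $\dom A_2$. If
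\[
\Neg(K)>\Neg(A_1)\qquad\text{or}\qquad \Neg(K)+z(K)<\Neg(A_1),
\]
then $\ker M^\la\ne\{0\}$ for some $0<\la<\La$.
\end{prop}

\begin{proof}
\emph{Elimination.} Let $\Pi$ be the spectral projection of $A_1$ for the eigenvalues not exceeding $1+\sup_\la\|V^\la\|$, and let $n<\infty$ be its rank. Split the space into $Z=(I-\Pi)\mathcal H_1$ and $Y=\Pi\mathcal H_1\oplus\mathcal H_2$, and accordingly write
\[
M^\la=\begin{pmatrix}-G^\la&J^\la\\(J^\la)^*&F^\la\end{pmatrix}.
\]
The off-diagonal entries are blocks of $V^\la$. The operators $G^\la$ and $F^\la$ differ by blocks of $V^\la$ from the admissible operators $A_1|_Z$ and $(-A_1|_{\Pi\mathcal H_1})\oplus A_2$. The choice of $\Pi$ gives $G^\la\ge1$. By the two parts of Lemma \ref{lem:cont}, the admissible operator
\[
S^\la=F^\la+(J^\la)^*(G^\la)^{-1}J^\la\qquad\text{on }Y
\]
has eigenvalues that are continuous on $[0,\La]$. If $S^\la y=0$, then $M^\la$ annihilates $y+(G^\la)^{-1}J^\la y$. It is thus enough to find $k$ such that $\sigma_k(S^0)$ and $\sigma_k(S^\La)$ have opposite signs. Completing the square, we have
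\begin{equation}\label{max}
\ip{S^\la y}{y}=\max_{\zeta\in Z\cap\dom A_1}\ip{M^\la(y+\zeta)}{y+\zeta},\qquad y\in\Pi\mathcal H_1\oplus\dom A_2.
\end{equation}

\emph{The count at $\la=\La$.} By \eqref{max}, $S^\La$ is negative definite on $\Pi\mathcal H_1$, which has dimension $n$. Taking $\zeta=0$ shows that it is positive definite on $\dom A_2$, which has codimension $n$ in its domain. Hence $\Neg(S^\La)=n$ and $z(S^\La)=0$.

\emph{The count at $\la=0$.} For $u=(h,\psi)$ in the domain of $M^0$,
\[
\ip{M^0u}{u}=\ip{K\psi}{\psi}-\ip{A_1(h-A_1^{-1}L\psi)}{h-A_1^{-1}L\psi}.
\]
Since $A_1$ commutes with $\Pi$ and is positive on $Z$, the maximization in \eqref{max} just removes the $Z$-component of $h-A_1^{-1}L\psi$. So for $y=(h,\psi)\in\dom S^0$,
\[
\ip{S^0y}{y}=\ip{K\psi}{\psi}-\ip{A_1\xi}{\xi},\qquad \xi=h-\Pi A_1^{-1}L\psi\in\Pi\mathcal H_1.
\]
The map $(h,\psi)\mapsto(\xi,\psi)$ is a linear bijection of $\dom S^0$. Therefore
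\[
\Neg(S^0)=\Neg(K)+n-\Neg(A_1),\qquad z(S^0)=z(K).
\]
Under the first alternative, $\sigma_{n+1}(S^0)<0<\sigma_{n+1}(S^\La)$. Under the second, $n\ge1$ and $\sigma_n(S^\La)<0<\sigma_n(S^0)$.
\end{proof}

\section{Reformulation of the Problem}\label{sec:ref}
The reduction in this section is that of \cite{LS1,BA1,BA2}, with averages along trajectories written as resolvents, as in \cite{BH2}. We treat the matrix operator through a single bilinear form, so that its entries need not be studied separately. The index $\pm$ is dropped in statements about one species.

\subsection{The Function Spaces and the Averaging Operators}
Since $\alpha>2$, the integral $\int w\,dv$ is bounded in $x$. Hence the inclusion $L^2_P\subset L^2_\pm$ is bounded, and so is its adjoint $k\mapsto\int wk\,dv$. We shall also use the identity
\begin{equation}\label{ibp}
\int(\mu_e\hat v_2+\mu_p)\,dv=0.
\end{equation}
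Indeed, the integrand is $\p_{v_2}f^0$. The points $v_2=r$ and $v_2=-r$ have the same energy, so by \eqref{weight} the values of $f^0$ there differ by $O(r^{1-\alpha})$ as $r\to\infty$.

The vector field $D$ is $C^1$, bounded and divergence free, and $De=Dp=0$. Its flow is therefore global and preserves $w\,dv\,dx$. Composition with the flow is a strongly continuous group of isometries of $L^2_\pm$. As an operator, $D$ is the generator of this group, and it is skew-adjoint by Stone's theorem. Its domain contains $H^1_P$, where $Dh=\hat v_1h'$. Multiplication by the bounded invariant functions $\mu_e/w$ and $\mu_p/w$ commutes with the group. The reflection $Rk(x,v_1,v_2)=k(x,-v_1,v_2)$ reverses the flow, so that $RDR=-D$. Define
\[
\Q^\la=\la(\la+D)^{-1}\quad(\la>0),\qquad \Q^0=\Proj.
\]

\begin{lemma}[Properties of $\Q^\la$]\label{lem:Q}\leavevmode
\begin{enumerate}
\item $\|\Q^\la\|\le1$, and $\Q^\la$ is strongly continuous on $[0,\infty)$.
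\item The form $\iint\mu_e(\Q^\la k)(R\tilde k)\,dv\,dx$ on $L^2_\pm$ is symmetric for $\la\ge0$, and $\Proj R=R\Proj$.
\item $h-\Q^\la h=\la^{-1}\Q^\la(\hat v_1h')$ for $h\in H^1_P$ and $\la>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After complexification, the spectral theorem represents $D$ as multiplication by $i\tau$ with $\tau$ real, and $\Q^\la$ as multiplication by $\la/(\la+i\tau)$. This function has modulus at most $1$, is continuous in $\la>0$, and tends to the indicator of $\{\tau=0\}$ as $\la\to0$. Dominated convergence gives (1).

Next, $(\Q^\la)^*=\la(\la-D)^{-1}=R\Q^\la R$, and in the limit $\Proj=R\Proj R$. So $R\Q^\la$ is symmetric for $\la\ge0$. It commutes with $\mu_e/w$, which proves (2). Part (3) is the identity $I-\Q^\la=\la^{-1}\Q^\la D$ on $\dom D$.
\end{proof}

\subsection{The Matrix Operator $\M^\la$}
Given $\la\ge0$ and $u=(\phi,b,\psi)\in L^2_P\times\R\times L^2_P$, set
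\begin{equation}\label{f}
g=\phi-b\hat v_1-\hat v_2\psi,\qquad f^\pm=\pm\big(\mu_e^\pm\phi+\mu_p^\pm\psi-\mu_e^\pm\Q^\la_\pm g\big).
\end{equation}
With the moments \eqref{moments} of these functions, define
\[
\N^\la u=\Big(\rho,\ \int_0^Pj_1\,dx,\ -j_2\Big).
\]

\begin{lemma}[Properties of $\N^\la$]\label{lem:N}
The operators $\N^\la$, $\la\ge0$, are uniformly bounded, strongly continuous and symmetric. They take values in $\mathcal H:=L^2_{P,0}\times\R\times L^2_P$.
\end{lemma}

\begin{proof}
The first two properties follow from \eqref{weight} and Lemma \ref{lem:Q}(1). Let $\tilde g$ correspond to $\tilde u$ as in \eqref{f}. Then $\ip{\N^\la u}{\tilde u}=\iint(f^+-f^-)R\tilde g\,dv\,dx$. Using \eqref{ibp} and discarding terms that are odd in $v_1$, we get
\begin{equation}\label{form}
\ip{\N^\la u}{\tilde u}=\sum_\pm\iint\Big[\mu_e^\pm\phi\tilde\phi+\mu_p^\pm(\psi\tilde\phi+\phi\tilde\psi-\hat v_2\psi\tilde\psi)-\mu_e^\pm(\Q_\pm^\la g)(R\tilde g)\Big]dv\,dx.
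\end{equation}
This is symmetric by Lemma \ref{lem:Q}(2). Finally $\Q^\la1=1$, so $\N^\la(1,0,0)=0$, and the range of $\N^\la$ is orthogonal to $(1,0,0)$.
\end{proof}

We can now define, in $\mathcal H$ and with domain $H^2_{P,0}\times\R\times H^2_P$,
\[
\M^\la u=\big(\phi'',\ -P\la^2b,\ -\psi''+\la^2\psi\big)+\N^\la u.
\]

\begin{lemma}[Growing modes]\label{lem:mode}
If $\M^\la u=0$ with $\la>0$ and $u\ne0$, then the equilibrium is spectrally unstable.
\end{lemma}

\begin{proof}
Take $f^\pm$ from \eqref{f} and define the fields, which belong to $H^1_P$, by
\[
E_1=-\phi'-\la b,\qquad E_2=-\la\psi,\qquad B=\psi'.
\]
Since $\phi$ and $\phi'$ have mean zero, $E=0$ would force $u=0$. So $E\neq0$. We have $f^\pm/w^\pm\in\dom D^\pm$, and $(\la+D)\Q^\la g=\la g$ gives
\[
(\la+D^\pm)f^\pm=\pm\big(\mu_e^\pm(\la\phi+\hat v_1\phi'-\la g)+\mu_p^\pm(\la\psi+\hat v_1\psi')\big),
\]
which is \eqref{vlasov}. In \eqref{maxwell}, the equation $\la B=-E_2'$ holds by definition, while $E_1'=\rho$ and $\la E_2+B'=-j_2$ are the first and third components of $\M^\la u=0$.

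For the remaining equation, test \eqref{vlasov} against $h\in H^1_P$. The right side contributes nothing, by parity and \eqref{ibp}. Skew-adjointness of $D^\pm$ then gives $\iint f^\pm(\la h-\hat v_1h')\,dv\,dx=0$, whence $\la\rho+j_1'=0$. Thus $\la E_1+j_1$ is constant. Its integral over a period is the second component of $\M^\la u$, so it vanishes.
\end{proof}

\section{Analysis at $\la=0$ and for Large Values of $\la$}\label{sec:ends}
Let $\la=0$ in \eqref{f}. Since $\Proj$ preserves parity in $v_1$, the term containing $b$ contributes only to $j_1$, and the other terms only to $\rho$ and $j_2$. The definitions, and the symmetry of $\N^0$ for the lower left entry, give
\begin{equation}\label{M0}
\diag(\p_x^2,0,-\p_x^2)+\N^0=\begin{pmatrix}-\Aone&0&\Bz\\0&Pl^0&0\\(\Bz)^*&0&\Atwo\end{pmatrix},
\end{equation}
and $\M^0$ is the restriction of this operator to $\mathcal H$. By Lemma \ref{lem:N}, $\Aone$ and $\Atwo$ are bounded symmetric perturbations of $-\p_x^2$, hence admissible, and $\Aone$ and $\Bz$ take values in $L^2_{P,0}$. Since $\Aone1=0$, restricting $\Aone$ to $L^2_{P,0}$ does not change $\Neg(\Aone)$.

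\begin{lemma}\label{lem:large}
For large $\la$, the form $\ip{\M^\la u}{u}$ is negative definite on the vectors $(\phi,b,0)$ of the domain, and positive definite on the vectors $(0,0,\psi)$.
\end{lemma}

\begin{proof}
Let $\la\ge1$, and let $C$ denote constants independent of $\la$. For $u=(0,0,\psi)$ the form is at least $(\la^2-C)\|\psi\|^2$.

For $u_1=(\phi,0,0)$ we have $f^\pm=\pm\mu_e^\pm(\phi-\Q_\pm^\la\phi)$, so $\|\N^\la u_1\|\le C\la^{-1}\|\phi'\|$ by Lemma \ref{lem:Q}(3). Let $u_2=(0,b,0)$ and $u=u_1+u_2$. Symmetry and the Poincar\'e inequality give
\[
\ip{\N^\la u}{u}=\ip{\N^\la u_1}{u_1+2u_2}+\ip{\N^\la u_2}{u_2}\le C\la^{-1}\|\phi'\|^2+Cb^2.
\]
Hence $\ip{\M^\la u}{u}\le-(1-C\la^{-1})\|\phi'\|^2-(P\la^2-C)b^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
We apply Proposition \ref{prop:cross} to $\M^\la$, with
\[
\mathcal H_1=L^2_{P,0}\times\R,\qquad \mathcal H_2=L^2_P,\qquad A_1=\diag(\Aone,-Pl^0),\qquad A_2=\Atwo.
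\]
By hypothesis $z(A_1)=0$, and $\Neg(A_1)=\Neg(\Aone)+\Neg(-l^0)$. By \eqref{M0}, $V^0$ is off-diagonal with $L\psi=(\Bz\psi,0)$, so $K=\Kz$. By Lemma \ref{lem:N},
\[
V^\la=V^0+\N^\la-\N^0+\la^2\diag(0,-P,1)
\]
is a symmetric family, and Lemma \ref{lem:large} supplies $\La$. The inequalities in the two theorems are the two alternatives of the proposition. So $\M^\la$ has a nontrivial kernel for some $\la>0$, and Lemma \ref{lem:mode} completes the proof.
\end{proof}

\section{A Borderline Example}\label{sec:ex}
The term $z(\Kz)$ cannot be removed from Theorem \ref{thm2}, even when $\Atwo$ is invertible. The example is a two-stream plasma with a small transverse drift, taken at a critical period.

\begin{prop}
There is a periodic equilibrium satisfying the three hypotheses of Theorem \ref{thm1}, with
\[
\Atwo>0,\qquad l^0<0,\qquad \Neg(\Aone)=2,\qquad \Neg(\Kz)=0,\qquad z(\Kz)=2,
\]
for which \eqref{vlasov}--\eqref{maxwell} has no nonzero $P$-periodic solution with $\la>0$.
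\end{prop}

\begin{proof}
\emph{The equilibrium.} Fix a nonzero $F\in C_c^\infty(0,1)$ with $F'\ge0$ on $(0,\frac12)$ and $F'\le0$ on $(\frac12,1)$. For small $\delta>0$ take $0\le\chi\in C_c^\infty(0,\delta)$ with integral $1$. Let $\phi^0=\psi^0=0$, $n_0=0$ and $\mu^\pm=\mu/2$, where
\[
\mu=F\big(1-(1+p^2)/e^2\big)\chi(p)=F(\hat v_1^2)\chi(v_2).
\]
This is smooth, with compact support away from $v_1=0$, and the charges and currents of the two species cancel. Since $\mu_e=\p_{v_1}\mu/\hat v_1$, integration by parts gives
\[
m_i:=\int\hat v_2^{\,i}\mu_e\,dv=-\int\mu\,\p_{v_1}\Big(\frac{\hat v_2^{\,i}}{\hat v_1}\Big)dv>0\quad(i=0,1,2),\qquad l^0=-\int\mu\,\p_{v_1}\hat v_1\,dv<0.
\]
Put $\omega=\int\mu\,\p_{v_2}\hat v_2\,dv$. As $\delta\to0$, both $m_0$ and $\omega$ have positive limits, $\int|\mu_e|\,dv$ stays bounded, and $m_i=O(\delta^i)$. For small $\delta$ we can therefore choose $\kappa>0$ with
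\begin{equation}\label{kappa}
(m_0-\kappa^2)(\kappa^2+\omega+m_2)=m_1^2,\qquad \kappa^2<m_0<3\kappa^2.
\end{equation}
Let $P=2\pi/\kappa$. On $e^{ikx}$ with $0\ne k\in\kappa\mathbb Z$, the terms containing $\Proj^\pm$ vanish, and $\Aone$, $\Bz$, $\Atwo$ act as multiplication by $k^2-m_0$, $-m_1$, $k^2+\omega+m_2$. On constants they act as $0$, $0$, $\omega$. So $\Aone$ is negative for $|k|=\kappa$ and positive for $|k|\ge2\kappa$, while $\Kz$ vanishes for $|k|=\kappa$ and is positive otherwise. This gives the stated counts.

\emph{Absence of growing modes.} Let $\la>0$. The linearized system decouples into Fourier modes, and in each mode \eqref{vlasov} determines $f^\pm$ from the fields. For $k=0$ we find $B=0$ and $(\la^2+\int\mu\nabla_v\hat v\,dv)E=0$. The matrix $\nabla_v\hat v$ is positive definite, so $E=0$.

For $k\ne0$ the fields come from potentials $(\phi,\psi)e^{ikx}$, with $b=0$, that are annihilated by $\M^\la$. Here $\Q^\la$ is multiplication by $\la/(\la+ik\hat v_1)$, whose even part in $v_1$ is $s^2/(s^2+\hat v_1^2)$, with $s=\la/|k|$. By \eqref{form} and \eqref{ibp}, $\M^\la$ acts on $(\phi,\psi)$ as the real symmetric $2\times2$ matrix with quadratic form
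\[
q(\phi,\psi)=-k^2\phi^2+(k^2+k^2s^2+\omega)\psi^2+\int\mu_e\,\frac{\hat v_1^2}{s^2+\hat v_1^2}\,(\phi-\hat v_2\psi)^2\,dv.
\]
This matrix is invertible if $q$ takes both signs. First, $q(0,1)\ge\kappa^2-\delta^2\int|\mu_e|\,dv>0$ for small $\delta$. Next, $(\frac12-\hat v_1^2)\mu_e\ge0$ and $t/(s^2+t)$ increases with $t$. Replacing $\hat v_1^2$ by $\frac12$ in the fraction can therefore only increase the integral:
\[
q(1,\eta)\le-k^2+(k^2+k^2s^2+\omega)\eta^2+\frac{m(\eta)}{1+2s^2},\qquad m(\eta):=m_0-2m_1\eta+m_2\eta^2.
\]
If $|k|\ge2\kappa$ or $s\ge1$, the right side is negative for $\eta=0$. If $|k|=\kappa$ and $0<s<1$, take $\eta=m_1/(\kappa^2+\omega+m_2)=O(\delta)$. By \eqref{kappa} the right side then vanishes at $s=0$, so it equals
\[
s^2\Big(\kappa^2\eta^2-\frac{2m(\eta)}{1+2s^2}\Big)\le s^2\Big(-\frac23m_0+O(\delta^2)\Big)<0.
\]
The smallness required of $\delta$ does not depend on $k$ or $\la$. Thus every Fourier mode vanishes.
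\end{proof}

\end{document}
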